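\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oC}{\overline{\mathbb{C}}}
\newcommand{\Rat}{\operatorname{Rat}}
\newcommand{\rat}{\operatorname{rat}}
\newcommand{\oRat}{\overline{\operatorname{Rat}}}
\newcommand{\orat}{\overline{\operatorname{rat}}}
\newcommand{\wRat}{\widehat{\operatorname{Rat}}}
\newcommand{\wrat}{\widehat{\operatorname{rat}}}
\newcommand{\Mdm}{\overline{M}^1_{dm}(\overline{\mathbb{C}})}
\newcommand{\dist}{\operatorname{dist}}
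\newcommand{\md}{\operatorname{mod}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\bg}{\mathbf{g}}

\begin{document}

\title{Uniform equidistribution and compactifications for rational maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the normalized pull-backs of the spherical measure by the iterates of a rational map converge to the measure of maximal entropy at a speed that depends only on the degree $d$, and we find this speed exactly. For $C^2$ test functions, the largest error after $n$ steps has order $(1-1/d)^n$ if $d\ge3$ and $2^{-2n/3}$ if $d=2$. This gives uniform and quantitative forms of the theorems of Kiwi and Nie on the extension of the measure to compactifications of parameter space and of moduli space. We also answer their question on polynomial-like restrictions. The main ingredient is a bound for the degrees along an orbit of thick annuli.
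\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper is concerned with how well the $n$-th iterate of a rational map determines its measure of maximal entropy when the map is allowed to degenerate. The relation between iterates and measures near the boundary of parameter space was first examined by DeMarco \cite{De05,De07}, and then by DeMarco and Faber \cite{DF} and by Kiwi and Nie \cite{KN}.

Fix $d\ge2$. Taking coefficients embeds the space $\Rat_d$ of rational maps of degree $d$ in $\oRat_d=\PP^{2d+1}$. Iteration does not extend continuously to $\oRat_d$, so one considers
$$\wRat_d:=\operatorname{closure}\{(f,f^2,f^3,\dots):f\in\Rat_d\}\subset\prod_{n\ge1}\oRat_{d^n},$$
where $f^n$ is the $n$-th iterate. Each $f\in\Rat_d$ has a unique measure of maximal entropy $\mu_f$. It is supported on the Julia set $J(f)$, satisfies $f^*\mu_f=d\,\mu_f$, and varies continuously with $f$ \cite{FLM,Ly,Ma}. Kiwi and Nie \cite[Theorem A]{KN} proved that $f\mapsto\mu_f$ has a continuous extension $\bg\mapsto\mu_\bg$ to $\wRat_d$. They also proved that $d^{-n}g_n^*\mu\to\mu_\bg$ for each $\bg=(g_n)$ and each non-exceptional probability measure $\mu$ (see \S\ref{s:pull}). Their convergence is pointwise in $\bg$ and comes without a rate.

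We show that the convergence is uniform and determine its speed. Let $\omega$ be the spherical probability measure on $\oC$. Let $[z,w]$ be the chordal distance, normalized to have maximum $1$, with the convention $[z,\emptyset]=1$. The weak* topology on probability measures is induced by
$$\dist(\mu,\nu):=\sup\Big\{\Big|\int\phi\,d(\mu-\nu)\Big|:\|\phi\|_{C^2}\le1\Big\},$$
where the $C^2$ norm is taken to be rotation invariant. Put
$$\theta_2:=2^{-2/3},\qquad \theta_d:=1-\frac1d\quad\text{for }d\ge3.$$

\begin{introtheorem}\label{A}
There is a constant $C$, depending only on $d$, for which the following hold.
\begin{enumerate}
\item For all $\bg=(g_n)\in\wRat_d$ and all $n\ge1$,
$$\dist\big(d^{-n}g_n^*\omega,\ \mu_\bg\big)\le C\theta_d^{\,n}.$$
\item There is $\bg\in\wRat_d$ for which this distance is at least $C^{-1}\theta_d^{\,n}$, for all $n$ if $d\ge3$, and for all $n$ divisible by $3$ if $d=2$.
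\item For each $\bg\in\wRat_d$ there is a set $H$ of at most $10(d-1)$ points such that, for every non-exceptional probability measure $\mu$ and all $n\ge1$,
$$\dist\big(d^{-n}g_n^*\mu,\ \mu_\bg\big)\le C\theta_d^{\,n}+C\int\min\Big\{1,\frac1{d^n}\log\frac1{[a,H]}\Big\}\,d\mu(a).$$
In particular, the convergence is uniform on $\wRat_d$ whenever $\mu$ has no atoms.
\end{enumerate}
\end{introtheorem}

We do not assume the theorem of Kiwi and Nie. The proof exhibits $\bg\mapsto\mu_\bg$ as a uniform limit of continuous maps. Theorem \ref{A} is derived from an estimate for the preimages of a single point. Let $H_f$ be the set of attracting periodic points of $f$ of period at most $5$, superattracting points included. Since there are at most $2d-2$ attracting cycles, $\#H_f\le10(d-1)$.

\begin{introtheorem}\label{B}
There is a constant $C$, depending only on $d$, such that for all $f\in\Rat_d$, $a\in\oC$ and $n\ge1$,
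$$\dist\big(d^{-n}(f^n)^*\delta_a,\ \mu_f\big)\le C\theta_d^{\,n}+\frac{C}{d^n}\log\frac1{[a,H_f]}.$$
The last term may be omitted if $a\in J(f)$.
\end{introtheorem}

For a \emph{fixed} map, exponential equidistribution of preimages is due to Drasin and Okuyama \cite{DO} and to Dinh and Sibony \cite{DS}. Hao and Ji \cite{HJ} recently obtained the speed $nd^{-n}$, with a factor that is logarithmic in the distance from $a$ to the superattracting cycles, and they report independent work of Okuyama with the same speed. In these results the constants depend on $f$. By Theorem \ref{A}(2), no speed better than $\theta_d^{\,n}$ holds with a constant independent of $f$. Limits of $\mu_f$ along degenerating families and sequences have also been described by non-Archimedean methods, in \cite{DF} and by Favre \cite{Fa}, Favre and Gong \cite{FG} and Okuyama \cite{Ok24,Ok26}. We are not aware of an earlier rate that is uniform on $\Rat_d$.

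We turn to the moduli space $\rat_d$ of conjugacy classes. Let $\orat_d$ be its GIT compactification \cite{Si}, and let $\wrat_d$ be the closure of $\{([f],[f^2],\dots)\}$ in $\prod_n\orat_{d^n}$. Moving $\mu_f$ by a M\"obius map to have conformal barycenter $0$ defines a point $[\mu_f]$ of DeMarco's compact space $\Mdm$ of barycentered measures modulo rotations (see \S\ref{s:bary}). We give this space the metric induced by $\dist$. Answering a question from \cite{De07}, Kiwi and Nie \cite[Theorem B]{KN} showed that $[f]\mapsto[\mu_f]$ extends continuously to $\wrat_d$. We show that a single coordinate already determines the extension up to an exponentially small error.

\begin{introtheorem}\label{C}
There is a constant $C$, depending only on $d$, such that for all $n\ge1$ and $[g]\in\orat_{d^n}$, the set of accumulation points of $[\mu_f]$, as $[f^n]\to[g]$ with $f\in\Rat_d$, has diameter at most $C\theta_d^{\,n}$. Consequently $[f]\mapsto[\mu_f]$ extends continuously to $\wrat_d$, and points with the same $n$-th coordinate have images at distance at most $C\theta_d^{\,n}$.
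\end{introtheorem}

We do not claim that the exponent in Theorem \ref{C} is optimal.

The proofs in \cite{KN} rest on a description of sequences that have five consecutive fully ramified times. Such sequences are shown there to be eventually polynomial-like \cite[Theorem C]{KN}, and the authors ask whether five can be lowered to three. In fact two times suffice.

\begin{introtheorem}\label{D}
Let $\{f_k\}\subset\Rat_d$ be such that $[f_k]$ leaves every compact subset of $\rat_d$. Suppose that $N_k\circ f_k^2\circ M_k^{-1}$ converges in $\Rat_{d^2}$ for some M\"obius maps $M_k,N_k$. Then, for all large $k$, the map $f_k$ has a polynomial-like restriction $U_k\to V_k$ of degree $d$ such that $\oC\setminus U_k$ lies in a completely invariant attracting Fatou component. In particular $J(f_k)\subset U_k$.
\end{introtheorem}

One time does not suffice. Every quadratic map equals $z^2$ up to pre- and post-composition by M\"obius maps, while the maps $z+1/z+k$ diverge in $\rat_2$ and have no attracting fixed point for $k\ge2$.

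\subsection*{Outline}
In \S\ref{s:prelim} we collect facts on pull-backs and on moduli of annuli. In \S\ref{s:ramified} we bound the degrees along an orbit of thick annuli, and we prove Theorem \ref{D}. In \S\ref{s:growth} this bound is turned into a growth estimate for moduli, and then for potentials. Theorems \ref{A} and \ref{B} are proved in \S\ref{s:measures}, and Theorem \ref{C} in \S\ref{s:bary}.

\section{Measures and annuli}\label{s:prelim}

This section fixes notation and records two elementary lemmas on annuli. Throughout the paper, $C$, $c$ and $O(1)$ refer to constants that depend only on $d$. We write $\theta:=\theta_d$ and $\lambda:=d\theta$. Thus $\lambda=2^{1/3}$ if $d=2$, and $\lambda=d-1$ if $d\ge3$.

\subsection{Pull-backs and potentials}\label{s:pull}
Let $g=[P:Q]\in\oRat_D$. The common zeros of $P$ and $Q$ are the \emph{holes} of $g$. The multiplicity of a hole $h$ in $\gcd(P,Q)$ is its \emph{depth} $d_h(g)$. Cancelling the common factor gives the \emph{reduction} $\tilde g$. Following \cite{De05}, for a probability measure $\mu$ set
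$$g^*\mu:=\tilde g^*\mu+\sum_h d_h(g)\,\delta_h,$$
where $\tilde g^*\mu=0$ if $\tilde g$ is constant. Call $\mu$ \emph{non-exceptional} for $g$ unless $\tilde g$ is a constant at which $\mu$ has an atom. Call it non-exceptional for $(g_n)$ if it is so for every $g_n$. If $\mu$ is non-exceptional for $g$, then $F^*\mu\to g^*\mu$ as $F\in\Rat_D$ tends to $g$ \cite[\S2.6]{KN}. In particular, $g\mapsto g^*\omega$ is continuous on $\oRat_D$.

For $\psi\in L^1(\omega)$ consider the seminorm
$$\osc\psi:=\iint|\psi(z)-\psi(z')|\,d\omega(z)\,d\omega(z').$$
For $a\in\C$, the Laplacian of $\log|f^n-a|$ is $2\pi(f^n)^*(\delta_a-\delta_\infty)$. Hence
\begin{equation}\label{e:pot}
\dist\big(d^{-n}(f^n)^*\delta_a,\ d^{-n}(f^n)^*\delta_\infty\big)\le Cd^{-n}\osc\log|f^n-a|.
\end{equation}

\subsection{Moduli}
We normalize the modulus by $\md\{1<|w|<e^T\}=T$. In an annulus uniformized in this way, the image of $\{|w|=e^t\}$ is the \emph{circle of height $t$}. A \emph{disc} is a closed Jordan disc, and continua are assumed to have more than one point. For disjoint continua $E,E'$, let $\md(E,E')$ be the modulus of the annulus between them. Set $\md(E,E')=0$ if they meet.

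We use two classical inequalities \cite[Chapter 4]{Ah}. By Gr\"otzsch's inequality, the moduli of disjoint annuli separating $E$ from $E'$ add up to at most $\md(E,E')$. By Teichm\"uller's inequality, if $a\ne b$ lie in $E$ and $a'\ne b'$ lie in $E'$, then
\begin{equation}\label{e:teich}
\md(E,E')\le\log16+\log\Big(1+\frac{|a-a'|\,|b-b'|}{|a-b|\,|a'-b'|}\Big).
\end{equation}

\begin{lemma}\label{l:round}
Let $A$ be an annulus of modulus $T$ separating $0$ from $\infty$, with heights increasing towards $\infty$. There is $b\in\R$ such that $\big|\log|z|-t-b\big|\le4\pi$ on the circle of height $t$, for $1<t<T-1$.
\end{lemma}

\begin{proof}
Let $\varphi$ be the uniformization. The map $\zeta\mapsto\varphi(e^\zeta)$ is injective and omits $0$ and $\infty$ on every Euclidean disc of radius $1$ in its domain. Koebe's theorem gives $|w\varphi'(w)/\varphi(w)|\le4$ in the stated range, so $\log|\varphi|$ varies by at most $4\pi$ on each circle. Since $\varphi(w)/w$ has a holomorphic logarithm, the mean of $\log|\varphi(w)/w|$ is the same on all circles.
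\end{proof}

\begin{lemma}\label{l:expand}
Let $f\in\Rat_d$ map two disjoint discs $B,B'$ onto discs, as branched covers of degrees $m,m'$. If $m+m'>d$, then $f(B)\cap f(B')=\emptyset$ and $\md(f(B),f(B'))\ge\md(B,B')$.
\end{lemma}

\begin{proof}
A common point of the images would have more than $d$ preimages. Cut the annulus between $f(B)$ and $f(B')$ into rectangles along finitely many radial arcs that contain all the critical values in its closure. Each rectangle has $d$ univalent lifts. Of these, $m$ have one end on $\partial B$, and $m'$ have the other end on $\partial B'$. So some lift joins $B$ to $B'$. Choose one such lift for each rectangle. The chosen lifts are disjoint, and the parallel law for extremal length gives the inequality.
\end{proof}

\section{Fully ramified annuli}\label{s:ramified}

An annulus can be mapped with degree $d$ many times in a row, as happens in the basin of infinity of a polynomial. We show here that, away from basins of small period, a step of degree larger than $\lambda$ is soon compensated. The idea of counting critical points in disjoint regions comes from the Structure Theorem of \cite[\S3]{KN}. We apply it to curves of a single map, rather than to limiting spheres.

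\subsection{Statement of the degree bound}
Fix $f\in\Rat_d$ and write $J=J(f)$ and $H=H_f$. An annulus $A$ is \emph{admissible} if $A\cap H=\emptyset$ and each of the two components of $\oC\setminus A$ either meets $J$ or is disjoint from $H$.

\begin{lemma}\label{l:adm}
Let $A$ be admissible.
\begin{enumerate}
\item Every essential subannulus of $A$ is admissible.
\item Every component of $f^{-1}(A)$ that is an annulus is admissible.
\item If $B$ is a disc bounded by an essential curve in $A$ and $1\le p\le5$, then $f^p(B)\not\subset\inte B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is clear. For (2), let $A'$ be the component. It misses $H$ because $f(H)=H$. Suppose that a component $K'$ of $\oC\setminus A'$ contains a point $h\in H$. Let $K$ be the component of $\oC\setminus A$ containing $f(h)$, so that $K$ meets $J$. The component of $f^{-1}(K)$ through $h$ lies in $K'$ and maps onto $K$. Hence $K'$ meets $J$.

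For (3), if $f^p(B)\subset\inte B$, then $B$ misses $J$ and contains a point of $H$. The same then holds for the component of $\oC\setminus A$ inside $B$, which is excluded.
\end{proof}

\begin{proposition}\label{p:degree}
There is $L=L(d)$ with the following property. Let $A_0,\dots,A_6$ be admissible annuli such that $f:A_j\to A_{j+1}$ is a covering of degree $m_j$ for $0\le j\le5$. If $L\le\md A_6<\infty$, then
$$m_0m_1\cdots m_{i-1}\le\lambda^i\quad\text{for some }1\le i\le6.$$
\end{proposition}

Until the end of \S\ref{s:quadratic} we assume that the conclusion fails for $A_0,\dots,A_6$. Since $m_0>\lambda\ge d-1$, we have $m_0=d$. Put $T:=\md A_0\ge d^{-6}\md A_6$.

\subsection{Three disjoint discs}
Let $\gamma_0(t)$ be the circle of height $t$ in $A_0$, and let $\gamma_j(t):=f^j(\gamma_0(t))$. With compatible uniformizations, this is the circle of height $m_0\cdots m_{j-1}t$ in $A_j$. Call $t$ \emph{good} if $\gamma_i(t)\cap\gamma_j(t)=\emptyset$ whenever $i<j$ and $m_i\ge2$.

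\begin{lemma}\label{l:good}
If $T$ is large, there is a closed interval of good parameters of length at least $cT$.
\end{lemma}

\begin{proof}
Fix $i<j$ with $m_i\ge2$. If $\gamma_i$ has height $\tau$, then $\gamma_j$ has height $\kappa\tau$ for a fixed $\kappa\ge2$. Discard the values of $\tau$ within distance $1$ of the ends. By Lemma \ref{l:round} we may choose coordinates in which $\log|z|=\tau+O(1)$ on $\gamma_i$. By the same lemma there are $p,q\in\C^*$, one in each component of $\oC\setminus A_j$, and $b\in\R$, such that
$$\log\Big|\frac{z-p}{z-q}\Big|=\kappa\tau+b+O(1)\quad\text{on }\gamma_j.$$
Discard also the values of $\tau$ within a suitable bounded distance of $\log|p|$ or $\log|q|$. Then, on $\gamma_i$, the left-hand side equals
$$\max\{\tau,\log|p|\}-\max\{\tau,\log|q|\}+O(1).$$
The main term is a $1$-Lipschitz function of $\tau$, whereas $\kappa\ge2$. So the two curves can meet only for $\tau$ in one more interval of bounded length. Altogether, the parameters that are not good lie in a bounded number of intervals of bounded length.
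\end{proof}

Fix a good $t$ and drop it from the notation. Let $B_0$ be the disc bounded by $\gamma_0$ that misses $\gamma_1$, and put $B_j:=f^j(B_0)$. We will use repeatedly that two discs with disjoint boundaries, whose union is not $\oC$, are disjoint or strictly nested.

\begin{lemma}\label{l:discs}
The sets $B_0,B_1,B_2$ are pairwise disjoint discs bounded by $\gamma_0,\gamma_1,\gamma_2$. Moreover, $f^{-1}(B_1)=B_0$, and $B_0$ contains $d-1$ critical points. If $j\le5$ and $B_j$ is a disc bounded by $\gamma_j$ and disjoint from $B_0$, then:
\begin{itemize}
\item $B_{j+1}$ is a disc bounded by $\gamma_{j+1}$ and disjoint from $B_1$;
\item $f:B_j\to B_{j+1}$ has degree $m_j$, and $B_j$ contains $m_j-1$ critical points.
\end{itemize}
Critical points are counted with multiplicity.
\end{lemma}

\begin{proof}
As $m_0=d$, we have $f^{-1}(\gamma_1)=\gamma_0$. So the two sides of $\gamma_0$ map with degree $d$ onto the two sides of $\gamma_1$. Thus $B_1$ is a disc, $f^{-1}(B_1)=B_0$, and $B_0$ contains $d-1$ critical points. Either $B_1$ is disjoint from $B_0$, or $B_0\subset\inte B_1$. In the second case $f$ maps the disc $\oC\setminus\inte B_0$ into its own interior, contrary to Lemma \ref{l:adm}(3).

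Let $B_j$ be as in the statement. By the argument principle, the number of preimages in $B_j$ is constant on each side of $\gamma_{j+1}$, and the two values differ by $m_j$. Points of $B_1$ have no preimage in $B_j$, so the values are $0$ and $m_j$. Together with the Riemann--Hurwitz formula, this proves the two assertions about $B_j$.

In particular, $B_2$ is a disc disjoint from $B_1$. The inclusion $B_2\subset\inte B_0$ contradicts Lemma \ref{l:adm}(3). If $B_0\subset\inte B_2$, then $\md(B_1,B_2)<\md(B_0,B_1)$, contrary to Lemma \ref{l:expand}. Hence $B_2$ is disjoint from $B_0$.
\end{proof}

\subsection{Proof of Proposition \ref{p:degree} for $d\ge3$}
From $d\,m_1>(d-1)^2$ we get $m_1\ge d-1$. Counting the critical points in $B_0\cup B_1\cup B_2$ gives $m_1+m_2\le d+1$. If $m_1+m_2\le d$, then $m_0m_1m_2=d(d-1)\le\lambda^3$, contrary to our assumption. So $m_1+m_2=d+1$, and the three discs contain all the critical points.

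The disc $B_3$ is disjoint from $B_1$ by Lemma \ref{l:discs}, and from $B_2$ by Lemma \ref{l:expand}. It is not contained in $\inte B_0$, by Lemma \ref{l:adm}(3). Suppose that $B_0\subset\inte B_3$. Lemma \ref{l:expand} applies to each pair among $B_0,B_1,B_2$, so
$$\md(B_0,B_1)>\md(B_3,B_1)\ge\md(B_2,B_0)>\md(B_2,B_3)\ge\md(B_1,B_2)\ge\md(B_0,B_1),$$
which is absurd. Therefore $B_3$ is disjoint from $B_0\cup B_1\cup B_2$, and $m_3=1$. Since $(m_1,m_2)$ is $(d,1)$ or $(d-1,2)$, we obtain
$$m_0m_1m_2m_3\le2d(d-1)\le(d-1)^4,$$
a contradiction. \qed

\subsection{Proof of Proposition \ref{p:degree} for $d=2$}\label{s:quadratic}
Suppose that there is a sequence of counterexamples with $T\to\infty$. We omit the index of the sequence and pass to subsequences freely. Take $t$ to be the midpoint of the interval from Lemma \ref{l:good}.

Since $m_0m_1m_2>2$, we have $m_r=2$ for some $r\in\{1,2\}$. The two critical points lie in $B_0$ and $B_r$, so $m_{3-r}=1$. Since $m_0\cdots m_5>4$, one of $m_3,m_4,m_5$ equals $2$. By Lemma \ref{l:discs}, there is therefore a first $j\in\{3,4,5\}$ such that $B_j$ meets $B_0\cup B_r$, and $B_j$ is a disc disjoint from $B_1$. Say that $B_j$ meets $B_i$, where $i\in\{0,r\}$; necessarily $i\ne1$. The two discs are strictly nested, and Lemma \ref{l:adm}(3) forces $B_i\subset\inte B_j$. Thus $f^{j-i}:\inte B_i\to\inte B_j$ is polynomial-like of degree at least $2$, and so it has a repelling periodic point \cite{DH85}. We record:
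\begin{equation}\label{e:facts}
B_0,\ B_1,\ B_2\text{ all meet }J,\qquad B_j\text{ contains the critical point of }B_i.
\end{equation}

Conjugate so that the critical points are $0\in B_0$ and $\infty\in B_r$. Normalize further by $f(\infty)=1\in B_2$ if $r=1$, and by $f(0)=1\in B_1$ if $r=2$. Moving $t$ to the appropriate end of the good interval enlarges $B_0,B_1,B_2$ by collars whose moduli tend to infinity, and keeps them disjoint. By \eqref{e:teich}, each of the three discs shrinks to the point of $\{0,1,\infty\}$ that it contains.

It follows that $f$ has no limit $f_*$ in $\Rat_2$. Otherwise, by \eqref{e:facts}, the critical point in $B_i$ would be fixed by $f_*^{j-i}$. A fixed neighborhood of it would then eventually lie in the Fatou set of $f$, although $B_i$ meets $J$.

\emph{Case $r=1$.} Here $f(z)=1+s/(z^2-p)$. The poles lie in $B_0$, so $p\to0$. Since $f$ has no limit in $\Rat_2$, we may assume that $s\to0$ or $s\to\infty$. If $s\to0$, then $f$ maps $\{|z|>1/2\}$ into itself. If $s\to\infty$, then $f^2$ maps $\{|z|<2\}$ into itself. By Montel's theorem, $B_1$ or $B_0$ misses $J$, contrary to \eqref{e:facts}.

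\emph{Case $r=2$.} Here $f=1+su$, where $u=z^2/(p-z^2)$. A pole lies in $B_1$, so $p\to1$. Since $f(1)\in B_2$, we also have $(p-1)/s\to0$. Again we may assume that $s\to0$ or $s\to\infty$. If $s\to\infty$, then $f$ maps $\{|z|>2\}$ into itself, so $B_2$ misses $J$, contrary to \eqref{e:facts}. If $s\to0$, then, locally uniformly on $\oC\setminus\{\pm1\}$, we have $f\to1$ and
$$f^2=1+\frac{(1+su)^2}{(p-1)/s-2u-su^2}\longrightarrow\frac{3z^2-1}{2z^2}.$$
(This is one of the parabolic limits studied in \cite{Ep,De07}.) As $B_2$ shrinks to $\infty$, the sets $B_3,B_4,B_5$ shrink to $1,\,3/2,\,1$. None of them contains a critical point, again contrary to \eqref{e:facts}. \qed

\subsection{Proof of Theorem \ref{D}}
It suffices to find, along a subsequence of any given subsequence, Jordan domains $\Omega_k$ such that $f_k^{-1}(\Omega_k)$ is a Jordan domain containing $\overline{\Omega_k}$. The complements of the closures of $f_k^{-1}(\Omega_k)$ and $\Omega_k$ are then the required $U_k$ and $V_k$.

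After conjugation, $M_k$ is the identity. By \cite[Lemma 2.1]{DF}, along a subsequence there are M\"obius maps $L_k$ such that $\varphi_k:=L_k\circ f_k$ converges to some $\varphi\in\oRat_d$ with non-constant reduction. We may assume that $\psi_k:=N_k\circ f_k\circ L_k^{-1}$ converges to some $\psi\in\oRat_d$. The limit $\tilde\psi\circ\tilde\varphi$ of $\psi_k\circ\varphi_k$ has degree $d^2$, so $\varphi,\psi\in\Rat_d$.

Write $L_k^{-1}$ as a dilation by $t_k\ge1$ between two rotations. Conjugating by one rotation and absorbing the rotations into $\varphi_k$ and $\psi_k$, we may assume that
$$f_k=t_k\varphi_k,\qquad\psi_k(z)=N_k'(\varphi_k(t_kz)),$$
with $N_k'$ M\"obius. Since $[f_k]$ diverges, $t_k\to\infty$. The critical points of $\psi_k$ are those of $\varphi_k$ divided by $t_k$. At most $d-1$ of the former tend to $0$, and at most $d-1$ of the latter tend to $\infty$. There are $2d-2$ critical points, so both bounds are attained. Hence $\deg_\infty\varphi=\deg_0\psi=d$.

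Suppose that $\varphi(\infty)\ne0$. Let $\Delta$ be a small round neighborhood of $\varphi(\infty)$, and put $\Omega_k:=t_k\Delta$. Then $\Omega_k$ shrinks to $\infty$, while $f_k^{-1}(\Omega_k)=\varphi_k^{-1}(\Delta)$ is a Jordan domain containing a fixed neighborhood of $\infty$.

Suppose that $\varphi(\infty)=0$. Since $\deg_0\psi=d$, we have $\psi(\infty)\ne\psi(0)$. So the finite solutions $\alpha$ of $\varphi_k(\alpha)=\varphi_k(\infty)$ satisfy $t_k/\alpha=O(1)$, where the bound depends on the sequence. The poles $\beta$ of $\varphi_k$ stay bounded. Thus
$$\varphi_k(z)-\varphi_k(\infty)=b_k\,\frac{\prod_\alpha(1-z/\alpha)}{\prod_\beta(z-\beta)},\qquad b_k\to b\in\C^*.$$
Put $s_k:=t_k^{1/(d+1)}$, $h_k(z):=f_k(s_kz)/s_k$ and $w_k:=h_k(\infty)$. The formula shows that $h_k-w_k\to bz^{-d}$ in $\Rat_d$. As $[h_k]=[f_k]$ diverges, $w_k\to\infty$. The $h_k$-preimage of $\{|z-w_k|<1\}$ is a Jordan domain containing a fixed neighborhood of $\infty$. So we may take $\Omega_k:=s_k\{|z-w_k|<1\}$. \qed

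\section{Growth of moduli and of potentials}\label{s:growth}

Proposition \ref{p:degree} concerns only six steps and only thick annuli. In \S\ref{s:weights} we introduce weights that allow it to be iterated with no loss in the exponent. Pulling back families of annuli and merging homotopic ones is a device familiar from the proof of Thurston's theorem \cite{DH93}. In \S\ref{s:osc} we pass from moduli to potentials.

\subsection{A weighted modulus}\label{s:weights}

\begin{proposition}\label{p:growth}
Let $f\in\Rat_d$, let $E,E'$ be continua and let $n\ge0$. Every admissible annulus $A$ separating $f^n(E)$ from $f^n(E')$ satisfies
$$\md A\le C\lambda^n\big(1+\md(E,E')\big).$$
\end{proposition}

\begin{proof}
Let $V_j$ be the set of critical values of $f^j$, and put $P:=V_5\cup H$. The cardinalities of $P$ and $V_6$ are bounded in terms of $d$. For an annulus $A\subset\oC\setminus P$ define
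$$w(A):=\min\Big\{\frac{\lambda^j}{\deg(f^j|_{A'})}:\ 0\le j\le5,\ A'\text{ a component of }f^{-j}(A)\Big\}.$$
Then $\theta^5\le w(A)\le1$, and essential subannuli of $A$ have the same weight as $A$. Let $W(E,E')$ be the supremum of $\sum w(A)\md A$ over all finite families of disjoint admissible annuli in $\oC\setminus P$ that separate $E$ from $E'$. By Gr\"otzsch's inequality, $W(E,E')\le\md(E,E')$. We claim that
\begin{equation}\label{e:W}
W(f(E),f(E'))\le\lambda W(E,E')+C.
\end{equation}

Take a family for $f(E),f(E')$. Its annuli are nested. If two consecutive ones have no point of $P$ between them, replace them by the annulus formed by the two of them and everything in between. The new annulus is admissible, because its complementary components already occurred for the old ones. It has the same weight, and its modulus is at least the sum of the two moduli. We may thus assume that the family has at most $\#P+1$ members.

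Next cut the annuli along their circles through the points of $V_6$, which does not change the weighted sum. Then discard the pieces of modulus less than $L$. The number of pieces is bounded, so the sum drops by at most $C$.

Let $A$ be a remaining piece. The preimage of its core curve is a finite union of disjoint Jordan curves that separates $E$ from $E'$, so one of these curves separates them. Let $A'$ be the component of $f^{-1}(A)$ containing it, and put $m:=\deg(f|_{A'})$. The annulus $A'$ is admissible by Lemma \ref{l:adm}, and it avoids $P$ because $f(V_5)\subset V_6$.

Choose $j\le5$ and a component $A''$ of $f^{-j}(A')$ that realize $w(A')$. We check that
$$w(A)\le\frac{\lambda^{j+1}}{\deg(f^{j+1}|_{A''})}=\frac{\lambda\,w(A')}{m}.$$
For $j\le4$ this holds by definition. For $j=5$, apply Proposition \ref{p:degree} to the annuli $A_l:=f^l(A'')$. With the index $i$ that it provides,
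$$w(A)\le\frac{\lambda^{6-i}}{m_i\cdots m_5}\le\frac{\lambda^6}{m_0\cdots m_5}.$$
Since $\md A=m\md A'$, we get $w(A)\md A\le\lambda\,w(A')\md A'$. The annuli $A'$ are pairwise disjoint, and \eqref{e:W} follows.

Iterating \eqref{e:W} and using $\lambda>1$ gives $W(f^n(E),f^n(E'))\le\lambda^n(\md(E,E')+C)$. Finally, cutting the annulus $A$ of the statement along its circles through $V_5$ shows that $\theta^5\md A\le W(f^n(E),f^n(E'))$.
\end{proof}

\subsection{Oscillation of potentials}\label{s:osc}
For a M\"obius map $M$ and $-\infty\le\alpha<\beta\le\infty$, associate with the round annulus $A=\{\alpha<\log|M|<\beta\}$ the function
$$\chi_A:=\min\{\beta,\max\{\alpha,\log|M|\}\}.$$

\begin{proposition}\label{p:osc}
If $A$ is an admissible round annulus, then $\osc(\chi_A\circ f^n)\le C\lambda^n$.
\end{proposition}

\begin{proof}
Put $\psi:=\chi_A\circ f^n$. Suppose that $\psi\le s$ on a continuum $E$ and $\psi\ge s'$ on a continuum $E'$, where $s<s'$. The admissible annulus $\{s<\log|M|<s'\}$ separates $f^n(E)$ from $f^n(E')$. By Proposition \ref{p:growth},
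\begin{equation}\label{e:gap}
s'-s\le C\lambda^{n-j}\big(1+\md(f^j(E),f^j(E'))\big)\qquad\text{for }0\le j\le n.
\end{equation}

For a closed square $Q\subset\C$, let $\Psi(Q)$ be the infimum of those $s$ for which $Q\cap\{\psi\le s\}$ contains a continuum joining the left and right sides. It is finite, because $\psi$ is continuous and is infinite at only finitely many points. For $s<\Psi(Q)$, the set $Q\cap\{\psi>s\}$ contains a path joining the top and bottom sides. Passing to Hausdorff limits, we see that each of the sets $\{\psi\le\Psi(Q)\}$ and $\{\psi\ge\Psi(Q)\}$ contains a continuum in $Q$ joining two opposite sides.

Let $Q'\subset Q$ be squares of sides $r'\le r$. Suppose that $|(f^j)'/b-1|\le1/2$ on $Q$ for some $b\in\C^*$. Then $f^j/b$ is $2$-bi-Lipschitz on $Q$. Apply \eqref{e:gap} to the continua just found, and estimate the modulus by \eqref{e:teich}. This gives
\begin{equation}\label{e:step}
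|\Psi(Q)-\Psi(Q')|\le C\lambda^{n-j}\big(1+\log(r/r')\big).
\end{equation}

Let $X_j$ be the set of zeros and poles in $\C$ of the functions $(f^i)'$ and $M\circ f^i$, for $0\le i\le j$. Then $\#X_j\le12d^j$. Let $\rho_j(z)$ be the Euclidean distance from $z$ to $X_j$. For $z\in[-1,1]^2\setminus X_n$, let $Q_j$ be the square centered at $z$ with side
$$r_j(z):=\frac{\min\{1,\rho_j(z)\}}{100\,d^j}.$$
These squares decrease with $j$, and they lie in $Q:=[-2,2]^2$. Partial fractions give
$$|(f^j)''/(f^j)'|\le4d^j/\rho_j,\qquad|\nabla\log|M\circ f^n||\le2d^n/\rho_n.$$
Hence \eqref{e:step} applies to $Q_{j+1}\subset Q_j$ with the iterate $f^j$, and $|\psi(z)-\Psi(Q_n)|\le1$. It also applies to $Q_0\subset Q$ with $j=0$. Summing, we obtain
$$|\psi(z)-\Psi(Q)|\le C\sum_{j=0}^n\lambda^{n-j}\Big(1+\log\frac1{r_j(z)}\Big).$$
The set $\{\rho_j<s\}$ has area at most $\pi s^2\,\#X_j$. So the integral of $\log(1/r_j)$ over $[-1,1]^2$ is at most $C(j+1)$. Since $\sum(j+2)\lambda^{-j}$ converges,
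$$\int_{[-1,1]^2}|\psi-\Psi(Q)|\,d\omega\le C\lambda^n.$$
The same estimate holds in the coordinate $1/z$, with another constant in place of $\Psi(Q)$. The two regions cover $\oC$ and overlap in a fixed set of positive area, so the proposition follows.
\end{proof}

The next lemma treats annuli that separate the whole Julia set from most of the mass of $\omega$. Such annuli need not be admissible.

\begin{lemma}\label{l:fatou}
Suppose that $\infty\in J$ and that $R:=\min_{z\in J}|z|\ge1$. Let $\chi:=\min\{\log R,\log^+|z|\}$. Then $\osc(\chi\circ f^n)\le Cn$ for $n\ge1$.
\end{lemma}

\begin{proof}
Put $F:=f^n$ and $D:=d^n$. It suffices to prove that
$$|\chi(F(z))-\chi(F(0))|\le\log(1+100D|z|).$$
This is clear if $|z|>R/(100D)$, because $0\le\chi\le\log R$. Assume that $|z|\le R/(100D)$, and pick $p\in J$ with $|p|=R$. The zeros and poles of $F-p$ lie in $J$, so $|F'/(F-p)|\le4D/R$ on $\{|\zeta|\le R/2\}$. Therefore
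$$|F(z)-F(0)|\le8D|z|\,|F(0)-p|/R.$$
If $|F(0)|\ge2R$, this gives $|F(z)|\ge R$, and both values of $\chi$ equal $\log R$. Otherwise $|F(z)-F(0)|\le24D|z|$, and we use $\big|\log^+|x|-\log^+|y|\big|\le\log(1+|x-y|)$.
\end{proof}

\section{Iterations and measures}\label{s:measures}

We first prove Theorem \ref{B}. Theorem \ref{A} then follows by integration, together with two examples.

\subsection{Proof of Theorem \ref{B}}
We may assume that $a\notin H$. Put $\ell:=\log(1/[a,H])$ if $a\notin J$, and $\ell:=0$ if $a\in J$. Since
$$\mu_f=\int d^{-n}(f^n)^*\delta_q\,d\mu_f(q),$$
it suffices to compare the preimages of $a$ with those of an arbitrary $q\in J\setminus\{a\}$. After a rotation, $q=\infty$. By \eqref{e:pot}, we must show that
\begin{equation}\label{e:goal}
\osc\log|f^n-a|\le C\lambda^n+C\ell.
\end{equation}

Let $\rho$ and $\rho'$ be the Euclidean distances from $a$ to $J$ and to $H$. Cut $\C\setminus\{a\}$ along the circles centered at $a$ through the points of $H$, and along the circle of radius $\rho$. The pieces in $\{|z-a|>\rho\}$ are admissible, because both of their complementary components meet $J$. If $\rho>0$, the piece $\{0<|z-a|<\min(\rho,\rho')\}$ is admissible as well. The number of pieces is bounded. Up to an additive constant, $\log|z-a|$ is the sum of the functions $\chi_A$ of these admissible pieces and, if $\rho'<\rho$, of
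$$\xi:=\log\min\{\rho,\max\{\rho',|z-a|\}\}.$$
By Proposition \ref{p:osc}, it only remains to bound $\osc(\xi\circ f^n)$ when $\rho'<\rho$. In that case $a\notin J$.

Write $\langle a\rangle:=(1+|a|^2)^{1/2}$. The formula for the chordal distance gives $\rho'\ge e^{-\ell}\langle a\rangle$. If $\rho\le4\langle a\rangle$, then $\xi$ takes values in an interval of length at most $\ell+\log4$, and \eqref{e:goal} follows.

Otherwise let $\rho'':=\max\{\rho',4\langle a\rangle\}\le\rho$. Replacing $\rho'$ by $\rho''$ changes $\xi$ by at most $\ell+\log4$. Since $|a|\le\rho''/4$, the quantities $\max\{\rho'',|z-a|\}$ and $\max\{\rho'',|z|\}$ agree up to a factor $2$. For the same reason $R:=\min_J|z|$ agrees with $\rho$ up to a factor $2$, and $R\ge1$. Hence, with $\chi$ as in Lemma \ref{l:fatou},
$$\big|\xi-\max\{\log\rho'',\chi\}\big|\le\ell+C.$$
Taking the maximum with a constant does not increase $\osc$. So $\osc(\xi\circ f^n)\le Cn+2\ell$. As $n\le C\lambda^n$, this proves \eqref{e:goal}. \qed

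\subsection{Proof of Theorem \ref{A}}
The distance between two probability measures is bounded. Integrating Theorem \ref{B} against a probability measure $\mu$ therefore gives
\begin{equation}\label{e:int}
\dist\big(d^{-n}(f^n)^*\mu,\ \mu_f\big)\le C\theta^n+C\int\min\Big\{1,\frac1{d^n}\log\frac1{[a,H_f]}\Big\}\,d\mu(a).
\end{equation}
For $\mu=\omega$ the integral is at most $Cd^{-n}\le C\theta^n$, because $\#H_f\le10(d-1)$. The maps $\bg\mapsto d^{-n}g_n^*\omega$ are continuous on $\wRat_d$, and we have just seen that they form a uniformly Cauchy sequence on the dense subset $\Rat_d$. So they converge uniformly on $\wRat_d$ to a continuous extension $\bg\mapsto\mu_\bg$ of $f\mapsto\mu_f$, and (1) holds.

For (3), choose $f_k\to\bg$ such that the sets $H_{f_k}$ are all empty or converge in the Hausdorff topology, and let $H$ be their limit. The integrands in \eqref{e:int} converge uniformly. By \S\ref{s:pull}, we may pass to the limit in \eqref{e:int}. The resulting integral is at most
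$$d^{-n/2}+10(d-1)\sup_h\mu\big\{a:[a,h]<\exp(-d^{n/2})\big\},$$
which does not depend on $\bg$ and tends to $0$ if $\mu$ has no atoms.

For (2), we exhibit maps $f_t\in\Rat_d$ and an integer $p$ such that $f_t^p\to z^{\lambda^p}$ locally uniformly on $\C$ as $t\to0$. If $d\ge3$, take $p=1$ and $f_t(z)=z^{d-1}+tz^d$. If $d=2$, we use a period three rescaling from \cite{Ki}. Let
$$h_t(z):=\frac{(z-t)(tz-1)}{z^2},\qquad f_t(z):=t^{-3}h_t(t^3z).$$
Uniformly for bounded $z$, one computes in turn
\begin{align*}
1/h_t(t^3z)&=t^5z^2(1+o(1)),\\
h_t^2(t^3z)&=t-t^5z^2(1+o(1)),\\
h_t^3(t^3z)&=t^3z^2(1+o(1)).
\end{align*}
So $p=3$ works.

In either case, let $\bg$ be an accumulation point of $f_t$ in $\wRat_d$, and let $n$ be a multiple of $p$. Then $f_t^n\to z^{\lambda^n}$ locally uniformly on $\C$. Hence
$$d^{-n}g_n^*\omega=(1-\theta^n)\,\delta_\infty+\theta^n\sigma_n,$$
where $\sigma_n$ is the normalized pull-back of $\omega$ by $z^{\lambda^n}$. In particular $\mu_\bg=\delta_\infty$. The function $\phi=1/(1+|z|^2)$ is smooth on $\oC$ and vanishes at $\infty$. The symmetry $z\mapsto1/z$ gives $\int\phi\,d\sigma_n=1/2$. So the distance in (1) is at least $\theta^n/(2\|\phi\|_{C^2})$. \qed

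\begin{remark}
If $\mu$ has an atom on $H$, the bound in Theorem \ref{A}(3) does not tend to zero. At a boundary point $\bg$, convergence for such a non-exceptional $\mu$ still follows from (1). Indeed, $g_n^*\mu-g_n^*\omega$ has mass at most $2\deg\tilde g_n$, which is $o(d^n)$ by \cite[\S4.2]{KN}.
\end{remark}

\begin{remark}
For endomorphisms of $\PP^2$, even the continuous extension of the equilibrium measure fails. Let $h=[z_0^d:z_2^d:z_1^d+z_2^d]$ and $f=T^{-1}\circ h\circ T$, where $T=\operatorname{diag}(1,s,u)$. For every $n\ge1$, the second coordinate of $h^n$ contains $z_2^{d^n}$ with a positive coefficient. So, as $u\to\infty$ with $s$ fixed, $f^n\to[0:z_2^{d^n}:0]$, whatever the value of $s$. On the other hand, the equilibrium measure of $f$ tends to the image of that of $h$ under $(z_1,z_2)\mapsto(z_1/s,0)$. This limit depends on $|s|$, since the equilibrium measure of $h$ has compact support in $\C^2$ and gives no mass to lines.
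\end{remark}

\section{Barycentered measures}\label{s:bary}

To deduce Theorem \ref{C} from Theorem \ref{A}, we need to know that barycentering does not amplify errors, even close to the point at infinity of $\Mdm$. This is the content of Lemma \ref{l:bary}.

\subsection{Stability of barycentering}
Identify $\oC$ with $S^2\subset\R^3$. We recall the following from \cite[\S8]{De07}. The space $\Mdm$ is the quotient by $\operatorname{SO}(3)$ of the set of probability measures with \emph{mean zero}, that is, with $\int\zeta\,d\mu(\zeta)=0$. The class of $(\delta_e+\delta_{-e})/2$ is denoted by $[\infty]$. If all atoms of $\mu$ have weight less than $1/2$, then some M\"obius image of $\mu$ has mean zero, and this image is unique up to rotation. Its class $[\mu]$ depends continuously on such $\mu$. The distance between two classes is the least value of $\dist$ on representatives with mean zero.

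For $v\in\R^3$, let $Y_v(\zeta):=v-(v\cdot\zeta)\zeta$, a conformal vector field on $S^2$. For $\mu$ with mean zero, $Q_\mu v:=\int Y_v\,d\mu$ defines a symmetric non-negative operator on $\R^3$. Let $\kappa(\mu)$ be its least eigenvalue.

\begin{lemma}\label{l:bary}
Let $\mu$ have mean zero, and put $\kappa:=\kappa(\mu)$.
\begin{enumerate}
\item $\dist([\mu],[\infty])\le C\kappa$.
\item Suppose that $\kappa>0$ and that $\mu'$ is a probability measure with $\varepsilon:=\dist(\mu,\mu')\le c\kappa$. Then all atoms of $\mu'$ have weight at most $1/2-\kappa/8$, and $\dist([\mu],[\mu'])\le C\varepsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e$ be a unit eigenvector of $Q_\mu$, with eigenvalue $\kappa_e$. Write $\zeta=se+\zeta^\perp$ with $\zeta^\perp\perp e$. Then $s$, $\zeta^\perp$ and $s\zeta^\perp$ have integral zero, and $\int|\zeta^\perp|^2d\mu=\kappa_e$.

Let $\|\phi\|_{C^2}\le1$, and let $u$ be either $\phi$ or $d\phi(Y_e)$. In both cases $u=u(\pm e)+b_\pm\cdot\zeta^\perp+O(|\zeta^\perp|^2)$ on the hemisphere around $\pm e$, with bounded vectors $b_\pm$. In the second case this holds because $Y_e=-s\zeta^\perp+O(|\zeta^\perp|^2)$ and $d\phi$ is Lipschitz. As $1-|s|\le|\zeta^\perp|^2$, we have on all of $S^2$
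$$u=\tfrac{1+s}2\big(u(e)+b_+\cdot\zeta^\perp\big)+\tfrac{1-s}2\big(u(-e)+b_-\cdot\zeta^\perp\big)+O(|\zeta^\perp|^2).$$
Hence $\int u\,d\mu=(u(e)+u(-e))/2+O(\kappa_e)$. Taking $u=\phi$ proves (1). Taking $u=d\phi(Y_e)$, which vanishes at $\pm e$, and expanding $v$ in an orthonormal eigenbasis gives
\begin{equation}\label{e:field}
\Big|\int d\phi(Y_v)\,d\mu\Big|\le C|Q_\mu v|\qquad\text{for all }v\in\R^3.
\end{equation}
Next, suppose that $\mu$ has an atom of weight $m$ at a point $e'$, and put $s':=e'\cdot\zeta$. Then
\begin{equation}\label{e:atom}
\kappa\le\int(1-s'^2)\,d\mu\le2\int_{\zeta\ne e'}(1+s')\,d\mu=2(1-2m).
\end{equation}

To prove (2), we look for M\"obius maps $M_t$, starting from the identity, such that $\nu_t:=(M_t)_*(\mu+t(\mu'-\mu))$ has mean zero for $0\le t\le1$. If $\dot M_t=Y_{v_t}\circ M_t$, then
\begin{equation}\label{e:ode}
\frac d{dt}\int\phi\,d\nu_t=\int\phi\circ M_t\,d(\mu'-\mu)+\int d\phi(Y_{v_t})\,d\nu_t.
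\end{equation}
So the mean stays zero if we solve the differential equation defined by
$$Q_{\nu_t}v_t=-\int M_t(\zeta)\,d(\mu'-\mu)(\zeta).$$
Consider the solution as long as $\int_0^t|v_\tau|\,d\tau\le1$ and $\kappa(\nu_t)\ge\kappa/2$. Then $M_t$ stays in a fixed compact set. Hence $|Q_{\nu_t}v_t|\le C\varepsilon$ and $|v_t|\le C\varepsilon/\kappa$. By \eqref{e:ode}, and by \eqref{e:field} applied to $\nu_t$, we get $\dist(\nu_t,\mu)\le C\varepsilon$. In particular $\kappa(\nu_t)\ge\kappa-C\varepsilon$. If $c$ is small, both conditions therefore hold strictly, and the solution continues up to $t=1$. Now $\nu_1=(M_1)_*\mu'$ has mean zero and $\dist(\nu_1,\mu)\le C\varepsilon$. The bound on atoms is \eqref{e:atom} applied to $\nu_1$.
\end{proof}

\subsection{Proof of Theorem \ref{C}}
Put $D:=d^n$. An element of $\oRat_D$ all of whose depths are less than $(D-1)/2$ is GIT-stable \cite[\S3]{De07}. On the stable locus, the quotient map to $\orat_D$ is open and its fibers are conjugacy classes \cite{Si}. The passage from small atoms to stability below follows \cite[\S5.2]{KN}.

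Let $[f_k^n]\to[g]$ and $[h_k^n]\to[g]$, with $[\mu_{f_k}]\to x$ and $[\mu_{h_k}]\to y$. Let $K$ be a large constant depending only on $d$. If both $x$ and $y$ are within $K\theta^n$ of $[\infty]$, there is nothing to prove. So assume that $\dist(x,[\infty])>K\theta^n$.

Conjugate $f_k$ so that $\mu_{f_k}$ has mean zero. Along a subsequence, $\mu_{f_k}\to\mu$ and $f_k^n\to G\in\oRat_D$. Then $x=[\mu]$, and $\kappa:=\kappa(\mu)\ge K\theta^n/C$ by Lemma \ref{l:bary}(1). Theorem \ref{A} shows that $\nu:=D^{-1}G^*\omega$ satisfies $\dist(\nu,\mu)\le C\theta^n$. Recall that $\theta^n\ge1/D$. For $K$ large, Lemma \ref{l:bary}(2) then shows that every atom of $\nu$ has weight at most
$$\frac12-\frac\kappa8<\frac{D-1}{2D}.$$
So $G$ is stable, and $[G]=[g]$.

We may therefore conjugate $h_k$ so that $h_k^n\to G$. Along a subsequence, $\mu_{h_k}\to\mu'$, and Theorem \ref{A} gives $\dist(\mu',\nu)\le C\theta^n$. Thus $\dist(\mu,\mu')\le2C\theta^n\le c\kappa$ for $K$ large. By Lemma \ref{l:bary}(2), all atoms of $\mu'$ have weight less than $1/2$, so $y=[\mu']$. The same lemma gives $\dist(x,y)\le C\theta^n$.

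Finally, let $[f]$ tend to a point of $\wrat_d$. The accumulation set of $[\mu_f]$ has diameter at most $C\theta^n$ for every $n$, so it is a single point. These limits define the continuous extension, and the last assertion of the theorem follows from the first. \qed

\end{document}
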